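\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\title[Hypercontractivity and conformal Log--Sobolev inequalities on $\Z_n$]{Optimal Hypercontractivity and Conformal Log--Sobolev Inequalities on Cyclic Groups $\Z_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the word length in the sharp Log--Sobolev inequality on $\Z_n$ can be replaced, with the same constant $2$, by a multiplier of logarithmic growth. This multiplier equals Beckner's conformal multiplier $1+\frac13+\dots+\frac1{2|k|-1}$ for $|k|\le cn$, where it cannot be lowered. At the other frequencies it carries a bounded correction, which cannot be omitted. It follows that, for all large $n$, the semigroup generated by the $\alpha$-th power of the word length, $0<\alpha\le1$, has optimal times $\frac12\log\frac{q-1}{p-1}$ if and only if $\alpha\ge\log_2\frac43$. For every even $n\ge4$ we also prove explicit discrete versions of the conformal Sobolev and Log--Sobolev inequalities of the circle.
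\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We give $\Z_n$ the uniform probability measure and expand functions as $f=\sum_k\hat f(k)\chi_k$, where $\chi_k(x)=e^{2\pi ikx/n}$. Frequencies are represented by the integers $-n/2<k\le n/2$, so that the word length of $k$ is $|k|$. For $0<\alpha\le1$, consider the fractional Poisson-like semigroup
\[
 P_t^{(\alpha)}f=\sum_k e^{-t|k|^\alpha}\hat f(k)\chi_k .
\]
Testing on $1+\epsilon\cos(2\pi x/n)$ shows that $P_t^{(\alpha)}$ can be a contraction from $L_p$ to $L_q$ only if $t\ge\frac12\log\frac{q-1}{p-1}$. Yao~\cite{Yao26} proved that this condition is sufficient when $\alpha=1$ and $n\ge4$. Our first result determines how far $\alpha$ can be lowered.

\begin{theorem}\label{Thm:hyper}
There is an absolute constant $n_0$ such that, for $n\ge n_0$ and $0<\alpha\le1$, the equivalence
\[
 \norm{P^{(\alpha)}_t}_{L_p\to L_q}\le1\quad\Leftrightarrow\quad t\ge\frac12\log\Big(\frac{q-1}{p-1}\Big)
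\]
holds for all $1<p\le q<\infty$ if and only if $\alpha\ge\log_2\frac43=0.415\ldots$
\end{theorem}

Some restriction on $n$ is needed: Proposition~\ref{Prop:optimal}(2) below shows that the endpoint fails on $\Z_5$. The closest earlier results are the following.
\begin{itemize}
\item $\alpha=1$, special cases: $n=2$ by Bonami~\cite{Bon}, $n=4$ by Beckner, Janson and Jerison~\cite{BJJ}, certain even exponents by Andersson~\cite{And} and by Junge, Palazuelos, Parcet and Perrin~\cite{JPPP}, and $n\in\{2^k,3\cdot2^k\}$, $k\ge1$, by Yao~\cite{Yao25}, who used modified weights on $\Z_4$ and $\Z_6$.
\item $\alpha=1$, all $n\ge4$: Yao~\cite{Yao26} and, independently, Xie and Zhang~\cite{XZ}.
\item The simple random walk, whose normalized multiplier is at least $|k|$: even $n$ by Chen and Sheu~\cite{CS}, and all $n\ge4$ by Frank and Ivanisvili~\cite{FI}.
\item Refinements for these two generators: quartic stability in \cite{XZ,CLL}, and noncommutative word-length inequalities in \cite{XZfree,Yao26b}.
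\end{itemize}
The general proofs in \cite{Yao26,XZ,FI} pass through cubic estimates. The cubic Sobolev inequality used in \cite{FI,XZ}, tested on a point mass, requires a multiplier whose average is at least of order $\sqrt n$. It therefore cannot reach $\alpha<\frac12$.

By Gross's theorem~\cite{Gross}, Theorem~\ref{Thm:hyper} is a statement about Log--Sobolev inequalities (LSI). Write $\Ent(g)=\int g\log g-\int g\,\log\int g$. We call an even function $\phi:\Z_n\to[0,\infty)$ with $\phi(0)=0$ \emph{admissible} if
\begin{equation}\label{Eq:LSI}
 \Ent(f^2)\le2\sum_k\phi(k)|\hat f(k)|^2\qquad\text{for all }f:\Z_n\to\R .
\end{equation}
When $\phi(1)=1$, the constant $2$ is optimal. The LSI of \cite{Yao26,XZ} says that $|k|$ is admissible for $n\ge4$. On the circle, Beckner~\cite{Bec92,Bec97} proved the analogue of \eqref{Eq:LSI} for the much smaller multiplier
\[
 h(k)=\sum_{j=1}^{|k|}\frac1{2j-1}=\frac12\log|k|+O(1)\quad(k\ne0),\qquad h(0)=0 .
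\]
Our main theorem transfers this inequality to $\Z_n$, with no loss on a fixed proportion of the frequencies.

\begin{theorem}\label{Thm:LSI}
There are absolute constants $c_0,C_0>0$ such that, for every $n\ge4$, the multiplier
\[
 \phi_n(k)=\min\big\{|k|,\ h(k)+C_0\mathbf 1_{\{|k|>c_0n\}}\big\}
\]
is admissible on $\Z_n$.
\end{theorem}

The values at low frequencies cannot be lowered, and the correction cannot be dropped.

\begin{proposition}\label{Prop:optimal}
Let $n\ge3$.
\begin{enumerate}
\item Let $\phi$ be admissible on $\Z_n$ and $1\le k<n/2$. If $\phi(j)\le h(j)$ for all $|j|\le k$, then $\phi(j)=h(j)$ for all $|j|\le k$.
\item The multiplier $h$ is not admissible on $\Z_n$.
\end{enumerate}
\end{proposition}

For even $n$ we also obtain inequalities with no unspecified constants. Put $s_j=\sin\frac{(2j+1)\pi}{n}$ and, for $q\ge2$,
\[
 h_n(k)=\sum_{j=0}^{|k|-1}\frac{s_0}{s_j},\qquad
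 \gamma_{n,q}(k)=\prod_{j=0}^{|k|-1}\frac{qs_j+(q-2)s_0}{qs_j-(q-2)s_0}.
\]

\begin{theorem}\label{Thm:even}
Let $n\ge4$ be even.
\begin{enumerate}
\item For $2\le q<\infty$ and $f:\Z_n\to\mathbb C$,
\[
 \norm f_q^2\le\sum_k\gamma_{n,q}(k)|\hat f(k)|^2 .
\]
\item The multiplier $h_n$ is admissible. The semigroup with multiplier $e^{-th_n}$ is Markovian, and for $1<p\le q<\infty$ it is a contraction from $L_p$ to $L_q$ if and only if $t\ge\frac12\log\frac{q-1}{p-1}$.
\end{enumerate}
\end{theorem}

Elementary estimates give
\[
 h_n(k)\le\min\{|k|,\pi h(k)\},\qquad \gamma_{n,q}(k)\le\min\{(q-1)^{|k|},e^{(q-2)h_n(k)}\},
\]
and $h_n(k)<|k|$ when $n\ge6$ and $|k|\ge2$. The $L_2\to L_q$ estimate for $P_t^{(1)}$ is inequality (1) with the exponential weight $(q-1)^{|k|}$. The weight $\gamma_{n,q}$ has the same, optimal, value at $k=1$, but grows only polynomially, uniformly in $n$. As $n\to\infty$, we have $h_n(k)\to h(k)$ and $\gamma_{n,q}(k)\to\prod_{j<|k|}\frac{j+1-1/q}{j+1/q}$. The latter is the multiplier in the sharp fractional Sobolev inequality of Lieb and Beckner on the circle~\cite{Lieb,Bec93}.

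Two points are left open. The constants $c_0,C_0,n_0$ are effective, but we have not computed them, and for small $n$ Theorem~\ref{Thm:LSI} reduces to the theorem of \cite{Yao26,XZ}, which we quote for that range. Also, we do not know whether $h_n$ is admissible for odd $n\ge5$.

The proof of Theorem~\ref{Thm:LSI} extends $f$ to the circle along an \textbf{orthogonal flow}. We show that the entropy lost in this extension is controlled by the high frequencies of $f$ and by the deficit in Beckner's inequality. The cancellation used for the flow is of the type found by Rochberg and Weiss~\cite{RW}. Theorem~\ref{Thm:even} has an independent proof. It rests on an \textbf{exact discrete identity} of Kazdan--Warner type~\cite{KW}, combined with polarization~\cite{BT}.

\medskip
Section~\ref{Sec:prelim} collects what we need on the circle. Section~\ref{Sec:reduction} reduces Theorems~\ref{Thm:hyper} and~\ref{Thm:LSI} to an entropy comparison, which is proved in Section~\ref{Sec:key}. Section~\ref{Sec:even} contains the proof of Theorem~\ref{Thm:even}, and Section~\ref{Sec:optimal} that of Proposition~\ref{Prop:optimal}.

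\section{Preliminary results and definitions}\label{Sec:prelim}
The circle $\T=\R/2\pi\Z$ carries its normalized measure, and $\avg g$ denotes the mean of $g$ over $\Z_n$. On either group, $\norm\cdot$ is the $L_2$ norm and $g_{>L}$ is the part of the Fourier expansion of $g$ with $|k|>L$. The letter $C$ denotes absolute constants that may change from line to line. We set $\Phi(t)=t^2\log t^2$, a $C^1$ function on $\R$.

We use Gross's theorem~\cite{Gross} in the following form. If the semigroup with multiplier $e^{-t\phi}$ is Markovian, then $\phi$ is admissible if and only if this semigroup is a contraction from $L_p$ to $L_q$ whenever $1<p\le q<\infty$ and $t\ge\frac12\log\frac{q-1}{p-1}$. The semigroup $P_t^{(1)}$ is Markovian~\cite[Appendix B]{JPPP}, and by subordination so is $P_t^{(\alpha)}$ for $0<\alpha\le1$.

For real $F\in L_2(\T)$ define
\begin{equation}\label{Eq:H}
 \mathcal H(F)=\sum_{k\in\Z}h(k)|\hat F(k)|^2=\frac\pi8\iint_{\T^2}\frac{(F(x)-F(y))^2}{|\sin\frac{x-y}2|},
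\end{equation}
and, when this is finite, $D(F)=2\mathcal H(F)-\Ent(F^2)$.

\begin{theorem}[{Beckner~\cite{Bec92,Bec97}; see also \cite{FKT}}]\label{Thm:Beckner}
We have $D(F)\ge0$. Moreover, $D$ is invariant under the unitary maps $F\mapsto|\varphi'|^{1/2}F\circ\varphi$, where $\varphi$ is a M\"obius transformation of the circle.
\end{theorem}

The images of the real constants under these maps form the set
\[
 \mathcal M=\{\lambda M_r(\cdot-x_0):\lambda\in\R,\ 0\le r<1,\ x_0\in\T\},\qquad M_r(x)=\frac{\sqrt{1-r^2}}{|1-re^{ix}|},
\]
on which $D$ vanishes. Write $(1-z)^{-1/2}=\sum_ja_jz^j$. The numbers $a_j=4^{-j}\binom{2j}j$ decrease, and $a_j\le j^{-1/2}$ for $j\ge1$. Hence, for $k\ge0$,
\begin{equation}\label{Eq:Mhat}
 0\le\hat M_r(\pm k)=\sqrt{1-r^2}\,r^k\sum_{j\ge0}a_ja_{j+k}r^{2j}\le a_kr^k .
\end{equation}
We shall also use the expansions
\begin{equation}\label{Eq:Mseries}
 M_r^2=\sum_{j\in\Z}r^{|j|}e^{ijx},\qquad \log M_r^2=\log(1-r^2)+\sum_{j\ne0}\frac{r^{|j|}}{|j|}e^{ijx}.
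\end{equation}

Global $L_2$ stability of Beckner's inequality is due to Chen, Lu and Tang~\cite{CLT}. We include a short proof of the form needed here, for sign-changing functions on $\T$. Its first step is modeled on Frank and Lieb~\cite{FL}, and the truncation in the second on~\cite{DEFFL}.

\begin{lemma}\label{Lem:stability}
There is $\kappa>0$ such that, for each real $F\in L_2(\T)$ with $\mathcal H(F)<\infty$, some $M\in\mathcal M$ satisfies $D(F)\ge\kappa\norm{F-M}^2$.
\end{lemma}

\begin{proof}
By Theorem~\ref{Thm:Beckner} and Hersch's centering lemma~\cite{Her}, we may assume $\int F^2e^{ix}=0$. It then suffices to prove $D(F)\ge\kappa\Var(F)$.

\smallskip\noindent\textbf{Step 1: a quartic bound.} Normalize $\norm F=1$. For $0\le t\le\frac12$ put $\vartheta(x)=(1+t\cos x)^{1/2}$. By the centering, $\norm{F\vartheta(\cdot-y)}=1$ for every $y$. Averaging the inequality $D(F\vartheta(\cdot-y))\ge0$ over $y$ gives
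\[
 \Ent(F^2)+\Ent(\vartheta^2)\le2\sum_{k,j}h(k+j)|\hat F(k)|^2|\hat\vartheta(j)|^2 .
\]
We have $\norm\vartheta=1$ and
\[
 \Ent(\vartheta^2)=\frac{t^2}4+O(t^4),\qquad|\hat\vartheta(\pm1)|^2=\frac{t^2}{16}+O(t^4),\qquad\sum_{|j|\ge2}|j||\hat\vartheta(j)|^2=O(t^4).
\]
Also $|h(k+j)-h(k)|\le|j|$, and $h(k+1)+h(k-1)-2h(k)$ equals $2$ at $k=0$ and is negative otherwise. Therefore $D(F)\ge\frac{t^2}4\Var(F)-Ct^4$. Taking $t^2$ to be a small multiple of $\Var(F)$ yields $D(F)\ge\Var(F)^2/C$. This settles the case in which $\Var(F)/\norm F^2$ is bounded below.

\smallskip\noindent\textbf{Step 2: small variance.} Rescale so that $F=1+u$ with $\int u=0$ and $\epsilon=\norm u$ small. The centering gives $|\hat u(\pm1)|\le\epsilon^2/2$. Fix $\eta>0$ such that $\Phi(1+z)\le2z+3.1z^2$ for $|z|\le2\eta$. Write $u=u_1+u_2$, where $u_2=\operatorname{sgn}(u)(|u|-\eta)_+$. For a large enough $C$ we have, pointwise,
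\[
 \Phi(1+u)\le2u+3.2u^2+\Phi(u_2)+Cu_2^2 .
\]
This is clear where $|u|\le\eta$. Where $\eta<|u|\le2\eta$, use $\Phi(z)+Cz^2\ge-e^{-C-1}\ge-\eta^2/10$. Where $|u|>2\eta$, use $|u_2|\ge|u|/2$ and $\Phi(1+u)-2u-\Phi(u_2)=O(u^2)$.

Now $\norm F^2\log\norm F^2\ge\epsilon^2$, and $D(u_2)\ge0$ gives $\int\Phi(u_2)\le2\mathcal H(u_2)+\norm{u_2}^2\log\epsilon^2$. Since $u_1$ and $u_2$ are nondecreasing functions of $u$, the double integral in \eqref{Eq:H} shows that $\mathcal H(F)\ge\mathcal H(u_1)+\mathcal H(u_2)$. Hence
\[
 D(F)\ge2\mathcal H(u_1)-2.2\epsilon^2+(\log\epsilon^{-2}-C)\norm{u_2}^2 .
\]
Finally $h(k)\ge\frac43$ for $|k|\ge2$, and $\norm{u_{>1}}^2\ge\epsilon^2-\epsilon^4/2$. Thus, for small $\epsilon$,
\[
 2\mathcal H(u_1)\ge\tfrac83\norm{(u-u_2)_{>1}}^2\ge2.5\epsilon^2-C\norm{u_2}^2 .
\]
It follows that $D(F)\ge0.3\epsilon^2$ when $\epsilon$ is small enough.
\end{proof}

\section{Reduction to an entropy comparison}\label{Sec:reduction}
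Fix a smooth, odd, $1$-periodic function $\sigma:\R\to\R$ with $\sigma(\xi)=\xi$ for $|\xi|\le\frac14$. Expand it as $\pi\sigma(\xi)=\sum_{l\ge1}\omega_l\sin(2\pi l\xi)$. The real numbers $\omega_l$ decay faster than any power of $l$ and do not depend on $n$. Let $T$ denote translation by $1$ on $\Z_n$ and by $2\pi/n$ on $\T$. On both groups define
\[
 R=\sum_{l\ge1}\omega_l(T^l-T^{-l}).
\]
This is a real skew-adjoint operator with multiplier $2\pi i\sigma(k/n)$. For a function $F$ on $\T$ and $0\le s<1$, define the slice $F_{[s]}$ on $\Z_n$ by $F_{[s]}(j)=F(2\pi(j+s)/n)$. Slicing commutes with $T$ and $R$, and $\int_\T F=\int_0^1\avg{F_{[s]}}\dd s$.

The \emph{extension} of $f:\Z_n\to\R$ is the real function $F$ on $\T$ determined by
\[
 F_{[s]}=e^{sR}f,\qquad0\le s<1 .
\]

\begin{lemma}\label{Lem:extension}
We have $\norm F=\norm f$, $\norm{F_{>L}}=\norm{f_{>L}}$ for $0\le L\le n/4$, and
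\[
 \mathcal H(F)\le\sum_kh(k)|\hat f(k)|^2+C\norm{f_{>n/4}}^2 .
\]
\end{lemma}

\begin{proof}
Extension is linear, and it sends $\chi_k$ to
\[
 \sum_{j\in\Z}w_{k,j}e^{i(k+jn)x},\qquad w_{k,j}=\int_0^1e^{2\pi is(\sigma(k/n)-k/n-j)}\dd s .
\]
Here $\sum_j|w_{k,j}|^2=1$ and $|w_{k,j}|\le C/(1+|j|)$. Different frequencies $k$ give disjoint spectra. If $|k|\le n/4$, the extension is $e^{ikx}$. If $n/4<|k|\le n/2$, then $|k|\le|k+jn|\le(1+4|j|)|k|$, so that
\[
 \sum_jh(k+jn)|w_{k,j}|^2\le h(k)+\sum_j|w_{k,j}|^2\log(1+4|j|)\le h(k)+C .
\]
All three assertions follow from Parseval's identity.
\end{proof}

The next lemma is the central estimate. Its point is the small factor $c$ in front of $\norm{F-M}^2$, with no logarithmic loss in $n$.

\begin{lemma}\label{Lem:key}
There is an absolute constant $C_1$ with the following property. Let $0<c\le\frac1{100}$ and $n\ge1/c$, and let $F$ be the extension of $f:\Z_n\to\R$. Then, for every $M\in\mathcal M$,
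\[
 \Ent(f^2)-\Ent(F^2)\le C_1\big(c\norm{F-M}^2+\norm{F_{>cn}}^2\big).
\]
\end{lemma}

We postpone its proof to Section~\ref{Sec:key} and first deduce the main results.

\begin{proof}[Proof of Theorem~\ref{Thm:LSI}]
Let $c=\min\{\frac1{100},\kappa/C_1\}$ and $n\ge1/c$. Given $f$, apply Lemma~\ref{Lem:stability} to its extension $F$, and use the resulting $M$ in Lemma~\ref{Lem:key}. This gives $\Ent(f^2)\le2\mathcal H(F)+C_1\norm{F_{>cn}}^2$. By Lemma~\ref{Lem:extension}, there is an absolute constant $C_2$ such that
\begin{equation}\label{Eq:largen}
 h(k)+C_2\mathbf1_{\{|k|>cn\}}\quad\text{is admissible on }\Z_n\text{ for all }n\ge1/c .
\end{equation}
Choose $n_1\ge1/c$ such that $h(k)+C_2\le|k|$ whenever $|k|>cn_1$. Put $c_0=1/n_1$ and $C_0=\max\{C_2,n_1\}$. For $n\ge n_1$, the multiplier $\phi_n$ dominates the one in \eqref{Eq:largen}. For $4\le n<n_1$ we have $\phi_n(k)=|k|$, which is admissible by \cite{Yao26,XZ}.
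\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:hyper}]
Let $\alpha_0=\log_2\frac43$. Then $k^{\alpha_0}=h(k)$ for $k=0,1,2$. Since $\alpha_0>\frac25$ and $3^{2/5}>\frac32$, we have for $k\ge2$
\[
 (k+1)^{\alpha_0}-k^{\alpha_0}\ge\alpha_0(k+1)^{\alpha_0-1}\ge\frac3{5(k+1)}\ge\frac1{2k+1}.
\]
Thus $k^{\alpha_0}\ge h(k)$ for all $k\ge0$. Moreover $k^{\alpha_0}-h(k)\to\infty$. So there is $n_0\ge1/c$ such that $|k|^{\alpha_0}$ dominates the multiplier in \eqref{Eq:largen} for all $n\ge n_0$. For these $n$, the multiplier $|k|^\alpha$ is admissible whenever $\alpha\ge\alpha_0$. If $\alpha<\alpha_0$ and $n\ge5$, it is not admissible, by Proposition~\ref{Prop:optimal}(1) with $k=2$. Gross's theorem completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{Lem:key}}\label{Sec:key}
For $g:\Z_n\to\R$, let $\Gamma(g)=\avg{\Phi'(g)Rg}$. Then $\frac{\mathrm d}{\mathrm ds}\avg{\Phi(F_{[s]})}=\Gamma(F_{[s]})$. Since $F_{[0]}=f$ and $\norm F=\norm f$,
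\begin{equation}\label{Eq:flow}
 \Ent(f^2)-\Ent(F^2)=\avg{\Phi(f)}-\int_0^1\avg{\Phi(F_{[s]})}\dd s\le\int_0^1|\Gamma(F_{[s]})|\dd s .
\end{equation}
Define
\[
 G(x,y)=\tfrac12(x^2-y^2)-xy\log|x/y|,
\]
where the last term is $0$ if $xy=0$. We have $\Phi'(t)=4t\log|t|+2t$, $\avg{gRg}=0$ and
\[
 \avg{g\log|g|\,(T^lg-T^{-l}g)}=\avg{g\,T^lg\,\log|g/T^lg|}=-\avg{G(g,T^lg)}.
\]
Consequently,
\begin{equation}\label{Eq:Gamma}
 \Gamma(g)=-4\sum_{l\ge1}\omega_l\avg{G(g,T^lg)}.
\end{equation}
In particular, $\Gamma$ is homogeneous of degree two.

\begin{lemma}\label{Lem:G}
We have $|G(x,y)|\le C(x-y)^2$ on $\R^2$. If $x,y>0$ and $\max\{x/y,y/x\}\le1+\tau$, then for all $u,v\in\R$,
\[
 |G(x+u,y+v)-G(x,y)-\nabla G(x,y)\cdot(u,v)|\le C(1+\tau)\big((u-v)^2+\tau^2(u^2+v^2)\big).
\]
\end{lemma}

\begin{proof}
The function $G$ is continuous, antisymmetric, homogeneous of degree two, and smooth off the axes. For $x,y>0$,
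\[
 0\le\partial_xG=x-y-y\log(x/y)\le(x-y)^2/x .
\]
So $G$ and $\nabla G$ vanish on the diagonal away from the origin. The first bound follows by compactness of the unit circle.

For the second, let $\mu=\min\{x,y\}$ and $w=\max\{|u|,|v|\}$, and note that $|x-y|\le\tau\mu$. Suppose that $w>\mu/2$. By the first bound, both values of $G$ are at most $C((u-v)^2+\tau^2w^2)$ in modulus. Both partial derivatives at $(x,y)$ are at most $\tau^2\mu\le2\tau^2w$ in modulus. This proves the claim in this case.

Suppose that $w\le\mu/2$. Let $(x',y')$ lie on the segment from $(x,y)$ to $(x+u,y+v)$, and put $t=\log(x'/y')$. Then $e^{|t|}\le3(1+\tau)$ and $|t|\le2(\tau+|u-v|/\mu)$. The Hessian of $G$ at $(x',y')$, evaluated on $(u,v)$, equals
\[
 (1-e^{-t})u^2-2tuv+(e^t-1)v^2=t(u-v)^2+O(e^{|t|}t^2w^2).
\]
Since $t^2w^2\le8\tau^2w^2+2(u-v)^2$, Taylor's formula gives the claim.
\end{proof}

We shall expand $\Gamma$ around the slices of a positive $M\in\mathcal M$. By the skew-adjointness of $R$, the differential of $\Gamma$ at $M_{[s]}$ is $g\mapsto\avg{Z_{[s]}\,g}$, where
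\[
 Z=\Phi''(M)RM-R\Phi'(M).
\]
The next lemma shows that either $M$ has substantial high-frequency mass, or $Z$ is negligible.

\begin{lemma}\label{Lem:M}
Let $0<c\le\frac1{100}$ and $n\ge1/c$. Let $M=\lambda M_r(\cdot-x_0)$ with $\lambda>0$, and put $\rho=\log(1/r)\in(0,\infty]$.
\begin{enumerate}
\item If $\rho n\le1/c$, then $\norm M\le C\norm{M_{>cn}}$.
\item If $\rho n>1/c$, then
\[
 \norm{M_{>\sqrt cn}}+\norm Z\le Cc\norm{M_{>cn}},\qquad\norm Z\norm M\le Cc\norm{M_{>cn}}^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $x_0=0$. If $r=0$, the left-hand sides in (2) vanish, so let $r>0$. Note that $\norm M=\lambda$. Choose an integer $k$ with $2cn<k\le3cn$. By \eqref{Eq:Mseries},
\[
 \lambda^2r^k=\sum_j\hat M(j)\hat M(k-j)\le2\lambda\norm{M_{>cn}},
\]
since in each term one of $|j|,|k-j|$ exceeds $cn$. Therefore
\begin{equation}\label{Eq:lower}
 \lambda\le2e^{3c\rho n}\norm{M_{>cn}},
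\end{equation}
which proves (1).

Now let $\rho n>1/c$. From \eqref{Eq:Mhat} and $(1-e^{-y})^{-1}\le1+1/y$ we obtain
\begin{equation}\label{Eq:tail}
 \norm{M_{>L}}\le2\lambda e^{-\rho L}\qquad\text{for }L\ge\max\{1,1/\rho\}.
\end{equation}
On $\T$, write $R=\frac{2\pi}n\partial_x+E$. The multiplier $e(k)=2\pi i(\sigma(k/n)-k/n)$ of $E$ vanishes for $|k|\le n/4$ and satisfies $|e(k+j)-e(k)|\le C|j|/n$. By the chain rule, $\partial_x$ contributes nothing to $Z$. Hence
\[
 Z=4[\log M,E]M+4EM ,
\]
where $[\log M,E]$ is the commutator of multiplication by $\log M$ with $E$. By \eqref{Eq:Mhat} and the inequality $k/n\le\rho k\le e^{\rho k}$,
\[
 \norm{EM}^2\le\frac{C\lambda^2}{n^2}\sum_{k>n/4}ke^{-2\rho k}\le\frac{C\lambda^2}n\sum_{k>n/4}e^{-\rho k}\le C\lambda^2e^{-\rho n/4}.
\]
For the commutator, expand $\log M$ by \eqref{Eq:Mseries}; the constant term drops out. We have
\[
 [e^{ijx},E]e^{ikx}=(e(k)-e(k+j))e^{i(k+j)x},
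\]
which vanishes when $|j|,|k|\le n/8$. The bound $C|j|/n$ cancels the factor $1/|j|$ in \eqref{Eq:Mseries}, so
\[
 \norm{[\log M,E]M}\le\frac Cn\Big(\norm{M_{>n/8}}\sum_{j\ge1}r^j+\lambda\sum_{j>n/8}r^j\Big)\le C\lambda e^{-\rho n/8}.
\]
Here we used \eqref{Eq:tail} and $n(1-r)\ge\frac12$. Thus $\norm Z\le C\lambda e^{-\rho n/8}$.

Combine this bound and \eqref{Eq:tail} with \eqref{Eq:lower}. Assertion (2) follows, because
\[
 e^{-(\sqrt c-3c)\rho n}\le e^{-1/(2\sqrt c)}\le Cc,\qquad e^{-(1/8-6c)\rho n}\le e^{-1/(16c)}\le Cc .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:key}]
Changing the signs of $f$ and $M$ if necessary, assume $M=\lambda M_r(\cdot-x_0)$ with $\lambda\ge0$. Put
\[
 \zeta=F-M,\qquad\Theta=\norm\zeta+\norm{F_{>cn}},
\]
so that $\norm{M_{>cn}}\le\Theta$. By \eqref{Eq:flow}, it is enough to prove
\begin{equation}\label{Eq:goal}
 \int_0^1|\Gamma(F_{[s]})|\dd s\le C\big(c\Theta^2+\norm{F_{>cn}}^2\big).
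\end{equation}
We use the elementary bounds $\norm{T^lg-g}\le l\norm{Tg-g}$ and
\begin{equation}\label{Eq:shift}
 \norm{Tg-g}^2\le(2\pi L/n)^2\norm g^2+4\norm{g_{>L}}^2 .
\end{equation}

\noindent\textbf{Case 1: $\lambda=0$ or $\rho n\le1/c$.} Lemma~\ref{Lem:M}(1) gives $\norm F\le C\Theta$. By \eqref{Eq:Gamma} and the first part of Lemma~\ref{Lem:G}, the left-hand side of \eqref{Eq:goal} is at most $C\norm{TF-F}^2$. Now apply \eqref{Eq:shift} with $L=cn$.

\smallskip\noindent\textbf{Case 2: $\lambda>0$ and $\rho n>1/c$.} From the formula for $M_r$,
\[
 \frac{M(x)}{M(y)}\le1+\frac{r|x-y|}{1-r}\le1+\frac{|x-y|}\rho .
\]
So the second part of Lemma~\ref{Lem:G} applies to the values of $M$ and $T^lM$ with $\tau=2\pi cl$. Summing in \eqref{Eq:Gamma} and using the rapid decay of $\omega_l$, we get
\[
 \big|\Gamma(F_{[s]})-\Gamma(M_{[s]})-\avg{Z_{[s]}\zeta_{[s]}}\big|\le C\big(\norm{T\zeta_{[s]}-\zeta_{[s]}}^2+c^2\norm{\zeta_{[s]}}^2\big).
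\]
Euler's identity for homogeneous functions gives $\Gamma(M_{[s]})=\frac12\avg{Z_{[s]}M_{[s]}}$. After integration in $s$,
\[
 \int_0^1|\Gamma(F_{[s]})|\dd s\le\tfrac12\norm Z\norm M+\norm Z\norm\zeta+C\big(\norm{T\zeta-\zeta}^2+c^2\norm\zeta^2\big).
\]
The first two terms are at most $Cc\Theta^2$ by Lemma~\ref{Lem:M}(2). The same lemma gives
\[
 \norm{\zeta_{>\sqrt cn}}\le\norm{F_{>cn}}+\norm{M_{>\sqrt cn}}\le\norm{F_{>cn}}+Cc\Theta .
\]
Applying \eqref{Eq:shift} to $\zeta$ with $L=\sqrt cn$, we obtain \eqref{Eq:goal}.
\end{proof}

\section{Proof of Theorem~\ref{Thm:even} for $\Z_{2m}$ with $2m\ge4$}\label{Sec:even}
Let $n=2m\ge4$. Part (1) is trivial for $q=2$, so fix $q>2$ and put
\[
 p=\frac q{q-1},\qquad\nu=1-\frac2q,\qquad\beta=\nu s_0,\qquad\gamma=\gamma_{n,q}.
\]
Since $n$ is even, $|s_k|\ge s_0>\beta$ for all $k\in\Z$. Also $s_{-1-k}=-s_k=s_{k+m}$. It follows that the $n$-periodic extension of $\gamma$ satisfies
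\begin{equation}\label{Eq:recursion}
 \gamma(k+1)(s_k-\beta)=\gamma(k)(s_k+\beta),\qquad k\in\Z .
\end{equation}
Let $K$ be the operator with multiplier $1/\gamma$. We first establish the positivity needed for polarization.

\begin{lemma}\label{Lem:kernel}
The matrix of $K$ has strictly positive entries. So does the matrix of $K$ acting on odd functions, when these are identified with their restrictions to $\{1,\dots,m-1\}$.
\end{lemma}

\begin{proof}
For $0\le l<n$, put $J(l)=0$ if $l$ is even and
\[
 J(l)=\frac1{\sin(\pi l/n)}\int_0^{\arcsin\beta}\frac{\cos(u(m-l))}{\cos(um)}\dd u\qquad\text{if }l\text{ is odd},
\]
and regard $J$ as an even function on $\Z_n$. We claim that
\begin{equation}\label{Eq:levy}
 \log\gamma(k)=\sum_{l}J(l)\Big(1-\cos\frac{2\pi kl}n\Big).
\end{equation}
Let $\xi=(2k+1)\pi/n$, so that $\sin\xi=s_k$ and $n\xi\equiv\pi\pmod{2\pi}$. For sums over odd $l\in(0,n)$, telescoping gives
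\[
 \sum_l\sin(lv+y)=\frac{\cos y-\cos(nv+y)}{2\sin v}.
\]
Taking $(v,y)=(\xi\mp u,\pm um)$ and averaging, we find
\[
 \sum_l\cos(u(m-l))\sin(l\xi)=\frac{s_k\cos(um)\cos u}{s_k^2-\sin^2u}.
\]
Hence, when $k$ is replaced by $k+1$, the right-hand side of \eqref{Eq:levy} increases by
\[
 2\sum_lJ(l)\sin\frac{\pi l}n\sin(l\xi)=\int_0^\beta\frac{2s_k}{s_k^2-t^2}\dd t=\log\frac{s_k+\beta}{s_k-\beta}.
\]
Both sides vanish at $k=0$, so \eqref{Eq:levy} follows from \eqref{Eq:recursion}.

For $0\le u<\pi/n$, the function $d\mapsto\cos(ud)/\cos(\pi d/n)$ is positive and strictly increasing on $[0,m)$, as its logarithmic derivative shows. Taking $d=|m-l|$, we see that on odd $l$ the kernel $J$ is positive and strictly decreasing in the cyclic distance from $l$ to $0$.

By \eqref{Eq:levy}, $K$ is a positive multiple of the exponential of the matrix $(J(x-y))_{x,y}$. On odd functions this matrix acts as
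\[
 \big(J(x-y)-J(x+y)\big)_{1\le x,y\le m-1}.
\]
Here $x-y$ and $x+y$ have the same parity, and $|x-y|<\min\{x+y,n-x-y\}$. So both matrices have nonnegative entries, which are positive when $|x-y|=1$. Their exponentials therefore have strictly positive entries.
\end{proof}

The second ingredient is the discrete Kazdan--Warner identity. For $y,z>0$ let
\[
 G_q(y,z)=\nu(y^q-z^q)-y^{q-1}z+yz^{q-1}.
\]
This function is antisymmetric. It is strictly increasing in $y$, because
\[
 \partial_yG_q=(q-2)y^{q-1}-(q-1)y^{q-2}z+z^{q-1}>0\qquad(y\ne z)
\]
by the weighted arithmetic--geometric mean inequality.

\begin{lemma}\label{Lem:KW}
Let $f>0$, and suppose that $K^{-1}f$ is a positive multiple of $f^{q-1}$. Let $\theta\in\R$ and $w(x)=\sin(2\pi x/n-\theta)$. Then
\[
 \sum_{x\in\Z_n}w(x)\big[G_q(f(x-1),f(x))-G_q(f(x+1),f(x))\big]=0 .
\]
\end{lemma}

\begin{proof}
Define a real operator $Y$ by
\[
 Yg(x)=w(x+\tfrac12)\big(g(x+1)-\nu g(x)\big)-w(x-\tfrac12)\big(g(x-1)-\nu g(x)\big).
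\]
Writing the sines as exponentials gives
\[
 Y\chi_k=(s_k-\beta)e^{-i\theta}\chi_{k+1}-(s_{k-1}+\beta)e^{i\theta}\chi_{k-1}.
\]
By \eqref{Eq:recursion}, the operator $K^{-1}Y$ is skew-adjoint. Thus $\avg{(K^{-1}f)\,Yf}=0$, and therefore
\[
 0=\sum_xf(x)^{q-1}Yf(x)=-\sum_xw(x+\tfrac12)G_q(f(x),f(x+1)).
\]
Multiply by $2\cos\frac\pi n$ and use $2\cos\frac\pi n\,w(x+\frac12)=w(x)+w(x+1)$. A shift of the index and the antisymmetry of $G_q$ give the stated identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:even}]
(1) Let $\Lambda$ be the maximum of $\avg{g\,Kg}$ over real $g$ with $\norm g_p=1$. We show that $\Lambda\le1$. By Lemma~\ref{Lem:kernel} there is a maximizer $g\ge0$. The Lagrange equation reads $Kg=\Lambda g^{p-1}$. So $f=Kg$ is positive and $K^{-1}f=(f/\Lambda)^{q-1}$.

Fix $x\in\Z_n$, and split $g$ into its even and odd parts under reflection about $x$. The quadratic form of $K$ splits accordingly. Replace the odd part by the odd function that equals its absolute value on $\{x+1,\dots,x+m-1\}$. This only permutes the values of $g$. By Lemma~\ref{Lem:kernel}, it strictly increases $\avg{g\,Kg}$ if the odd part takes both signs on that set. So the odd part of $g$ does not take both signs there, and by the same lemma neither does the odd part of $f$. In other words, the numbers
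\[
 f(x-y)-f(x+y),\qquad1\le y\le m-1,
\]
are either all nonnegative or all nonpositive.

Write $\sum_zf(z)e^{2\pi iz/n}=Ae^{i\theta}$ with $A\ge0$, and define $w$ as in Lemma~\ref{Lem:KW}. Then
\[
 \sum_{y=1}^{m-1}\big(f(x-y)-f(x+y)\big)\sin\frac{2\pi y}n=Aw(x).
\]
It follows that $w(x)(f(x-1)-f(x+1))>0$ whenever $f(x-1)\ne f(x+1)$. Since $G_q$ is strictly increasing in its first variable, every term of the sum in Lemma~\ref{Lem:KW} is nonnegative, and it is positive if $f(x-1)\ne f(x+1)$. Hence $f$ is $2$-periodic, and so is $g$.

Write $g(x)=a+b(-1)^x$. Since $\gamma(m)\ge\gamma(1)=1/(p-1)$, the two-point inequality~\cite{Bon} gives
\[
 \Lambda=a^2+b^2/\gamma(m)\le a^2+(p-1)b^2\le\norm g_p^2=1 .
\]
Thus $K^{1/2}$ is a contraction from real $L_p$ to $L_2$, and by duality from real $L_2$ to $L_q$. This is (1) for real functions. The complex case follows from $\norm f_q^2\le\norm{\operatorname{Re}f}_q^2+\norm{\operatorname{Im}f}_q^2$ and the evenness of $\gamma$.

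(2) Inequality (1) is an equality at $q=2$. At that point $\partial_q\norm f_q^2=\frac12\Ent(f^2)$ and $\partial_q\gamma_{n,q}=h_n$. So $h_n$ is admissible. Differentiating \eqref{Eq:levy} at $q=2$ gives
\[
 h_n(k)=\sum_{0<l<n,\ l\text{ odd}}\frac{\sin(\pi/n)}{2\sin(\pi l/n)}\Big(1-\cos\frac{2\pi kl}n\Big),
\]
so the semigroup with multiplier $e^{-th_n}$ is Markovian. Gross's theorem shows that the stated times are sufficient. They are necessary because $h_n(1)=1$.
\end{proof}

\section{Proof of Proposition~\ref{Prop:optimal}}\label{Sec:optimal}
We test on the sampled extremizer $f(x)=M_r(2\pi x/n)$ as $r\to0$, with $n$ fixed. Put $m_j=\hat M_r(j)$. By \eqref{Eq:Mhat}, $0\le m_j\le r^{|j|}$ and $m_j=a_{|j|}r^{|j|}(1+O(r^2))$. Moreover $\hat f(k)=\sum_{j\equiv k\bmod n}m_j$. Let $\ell_n=\sum_{j=1}^n1/j$.

The mean of a smooth function over the sample points is the sum of its Fourier coefficients at the multiples of $n$. So \eqref{Eq:Mseries} gives
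\[
 \norm f^2=1+2r^n+O(r^{n+1}),\qquad\avg{\Phi(f)}=\Ent(M_r^2)+2\ell_nr^n+O(r^{n+1}).
\]
Also $\Ent(M_r^2)=2\sum_jh(j)m_j^2$, since $D(M_r)=0$. Regarding $\phi$ as an $n$-periodic function on $\Z$, we obtain
\begin{equation}\label{Eq:expansion}
\begin{split}
 2\sum_k\phi(k)|\hat f(k)|^2-\Ent(f^2)={}&2\sum_{j\in\Z}(\phi(j)-h(j))m_j^2\\
 &+2r^n\Big(1-\ell_n+2\sum_{j=0}^n\phi(j)a_ja_{n-j}\Big)+O(r^{n+1}).
\end{split}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{Prop:optimal}]
(1) Since $n\ge2k+1$, the right-hand side of \eqref{Eq:expansion} equals
\[
 2\sum_{|j|\le k}(\phi(j)-h(j))m_j^2+O(r^{2k+1}).
\]
If one of the nonpositive coefficients $\phi(j)-h(j)$ were negative, this would be negative for small $r$, contradicting admissibility.

(2) Take $\phi(j)=h(\min\{j,n-j\})$ for $0\le j\le n$. The first sum on the right of \eqref{Eq:expansion} is then $O(r^{n+1})$. Let $(t)_j=t(t+1)\cdots(t+j-1)$. Differentiating $(1-z)^{-t}=\sum_j(t)_jz^j/j!$ at $t=\frac12$ gives
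\[
 \sum_j2h(j)a_jz^j=-(1-z)^{-1/2}\log(1-z).
\]
Multiplying by $(1-z)^{-1/2}$, we find $2\sum_{j=0}^nh(j)a_ja_{n-j}=\ell_n$. Hence \eqref{Eq:expansion} equals $2(1-S_n)r^n+O(r^{n+1})$, where
\[
 S_n=2\sum_{n/2<j\le n}\big(h(j)-h(n-j)\big)a_ja_{n-j}.
\]
It remains to show that $S_n>1$.

Let $X_n$ count the red draws among the first $n$ draws from a P\'olya urn with initial weights $t$ (red) and $1-t$. Then
\[
 \mathbb P(X_n=j)=\frac{(t)_j(1-t)_{n-j}}{j!\,(n-j)!}.
\]
Put $Q_n(t)=\mathbb P(X_n>n/2)+\frac12\mathbb P(X_n=n/2)$. Direct differentiation gives $S_n=Q_n'(\frac12)$. Conditioning on the last draw gives
\[
 Q_{2i+1}-Q_{2i}=\frac{t-\frac12}{2i+1}\,\mathbb P(X_{2i}=i),\qquad Q_{2i+2}=Q_{2i+1}.
\]
Since $Q_0=\frac12$, we conclude that
\[
 S_n=\sum_{0\le i<n/2}\frac{a_i^2}{2i+1}\ge\frac{13}{12}\qquad(n\ge3).
\]
Thus \eqref{Eq:LSI} fails for $\phi=h$ when $r$ is small.
\end{proof}

\end{document}
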